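# The exact mechanical complexity of all but finitely many equilibrium classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos, Kovács, Lángi, Regős and Varga determined the mechanical complexity $C(S,U)$ of homogeneous convex polyhedra with $S\ge2$ stable and $U\ge2$ unstable equilibria. We prove that $C(1,n)=C(n,1)=2\lceil n/2\rceil+4$ for all sufficiently large $n$. This determines $C(S,U)$ outside a finite set of classes. We also answer their question whether every combinatorial type has a homogeneous realization of complexity zero. It does, although the approach proposed by Lángi, centring a Koebe polyhedron, fails for the square pyramid.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a convex polyhedron with $f$ faces, $e$ edges and $v$ vertices, and let $c$ be an interior point. A point $x\in\partial P$ is an *equilibrium* with respect to $c$ if the plane through $x$ perpendicular to $x-c$ supports $P$. It is *nondegenerate* if $x$ lies in the relative interior of the intersection of this plane with $P$. It is then *stable*, a *saddle* or *unstable* according as this intersection is a face, an edge or a vertex.

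If all equilibria are nondegenerate, their numbers satisfy
$$S-H+U=2. \tag{1}$$
Taking $c$ to be the centroid of the solid $P$, the *mechanical complexity* of $P$ is
$$C(P)=(f+e+v)-(S+H+U)=2(f+v-S-U).$$
Let $C(S,U)$ be its minimum over nondegenerate polyhedra with the given $S$ and $U$. Let $R(S,U)$ be the minimum of $f+v-S-U$ over all polyhedra with $f\ge S$ and $v\ge U$. Trivially $C(S,U)\ge 2R(S,U)$.

### Previous results

The main theorem of Domokos, Kovács, Lángi, Regős and Varga [1] is
$$C(S,U)=2R(S,U)\qquad(S,U\ge2).$$
The remaining classes are called *monostatic*. For $n\ge4$ we have $R(1,n)=R(n,1)=\lceil n/2\rceil+1$, and [1] gives
$$0\le C(1,n)-2R(1,n)\le90,\qquad 0\le C(n,1)-2R(n,1)\le59+(-1)^n. \tag{2}$$
To my knowledge these are the best bounds for general $n$.

Other work on homogeneous monostatic polyhedra concerns existence and small examples. Conway and Guy [2] and Reshetov [3] constructed examples with $S=1$ and with 19 and 14 faces. Bozóki, Domokos, Papp and Regős [4] proved that $U=1$ forces $v\ge7$. Lángi [5] proved that the class $(1,1)$ contains a polyhedron, and Schettini Gherardini [6] recently certified one with 56,946 faces. The survey [7] lists the exact complexities of the monostatic classes as unknown.

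It is also asked in [1, §5.1] whether every combinatorial type has a homogeneous realization with $C(P)=0$. Call a polyhedron *Koebe* if each edge is tangent to the unit sphere at a relative interior point. Lángi [8] proved that every type has a Koebe realization whose $k$-skeleton has its centre of mass at the origin, for each $k=0,1,2$. He posed the case of the solid centroid as a problem, noting that a positive answer would settle the question of [1].

### New results

**Theorem 1.** For every $n\ge4$, both $C(1,n)$ and $C(n,1)$ are at least $2\lceil n/2\rceil+4$. There is $n_0$ such that
$$C(1,n)=C(n,1)=2\lceil n/2\rceil+4\qquad(n\ge n_0).$$
Consequently, for all but finitely many pairs of positive integers,
$$C(S,U)=\begin{cases}2R(S,U)&\text{if }\min(S,U)\ge2,\\ 2R(S,U)+2&\text{if }\min(S,U)=1.\end{cases}$$

Thus both differences in (2) are eventually exactly $2$.

**Theorem 2.** Every combinatorial type of convex polyhedron has a Koebe realization that has a nondegenerate equilibrium, with respect to its solid centroid, on every face, edge and vertex.

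**Theorem 3.** No Koebe polyhedron combinatorially equivalent to the square pyramid has its solid centroid at the origin.

The proof of Theorem 1 gives no explicit value of $n_0$. The finitely many remaining classes, including $(1,1)$, stay open.

The construction for Theorem 1 starts from a spiral on the sphere whose convex hull is balanced (§3). We cover the spiral by a chain of small caps and fill the rest of the sphere with caps tangent to the chain. The planes of these caps bound a polyhedron in which every tangency is a saddle (§4). A small Möbius transformation then corrects the centroid. Spirals in this subject go back to [2], and Möbius centring is used in [8, 9].

## 2. Preliminaries and the lower bound

Let $B$ be the closed unit ball and $\mathbb S^2$ its boundary. In §§2–4 the reference point is $0\in\operatorname{int}P$ unless stated otherwise. The *foot* of a face is the projection of $0$ onto its plane. We use the following standard facts; see [1, 7].

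* A face is stable exactly when its foot lies in its relative interior.
* A vertex $p$ is unstable exactly when $\langle p,p-q\rangle>0$ for every neighbour $q$. Equivalently, $p$ is a local maximum of $|x|$ on $P$.
* A degenerate equilibrium requires $\langle p,p-q\rangle=0$ for some edge $pq$, or a foot on the boundary of its face.
* Formula (1) holds for any interior reference point with only nondegenerate equilibria.
* The map $x\mapsto x/|x|^2$ matches the equilibria of $P$ with those of its polar $P^\circ$. It preserves nondegeneracy and exchanges stable and unstable points.

**Lemma 4.** If $P$ is nondegenerate and $\{S,U\}=\{1,n\}$ with $n\ge4$, then $f+v-S-U\ge\lceil n/2\rceil+2$.

*Proof.* By polarity assume $S=n$ and $U=1$, so $H=n-1$. If $f\ge n+1$, the claim follows from $v\ge f/2+2$.

Suppose $f=n$, so every face is stable. An edge then carries a saddle whenever the projection of $0$ onto its line lies inside the edge. This point is also the projection of the foot $m$ of either adjacent face.

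Every face has at least one such edge, namely an edge nearest to $m$. A triangular face has at least two. Indeed, a side $pq$ fails only if $\angle mpq$ or $\angle mqp$ is at least $\pi/2$, and the six angles of this form are positive and sum to $\pi$.

If $k$ faces are not triangles, it follows that $2(n-1)\ge2n-k$. Hence $k\ge2$ and $2e\ge3n+2$. Euler's formula gives $v\ge n/2+3$, which proves the claim. ∎

This is the lower bound in Theorem 1.

Call $P$ *good* if all its vertices are unstable and the feet of all faces but one lie outside $P$. A boundary point nearest to $0$ lies in the relative interior of a face, so the remaining face is stable. Thus a good polyhedron is nondegenerate, with $S=1$ and $U=v$.

**Lemma 5.** Suppose the feet of all faces of $P$ but one lie outside $P$. If $P$ has at least $T$ nondegenerate saddles and $v\le T+1$, then $P$ is good and $v=T+1$.

*Proof.* The hypotheses persist when the reference point moves to a point $c$ near $0$. For $c$ outside finitely many planes, all equilibria are nondegenerate. Then $S=1$, and (1) gives $U\ge T+1\ge v$. So $U=v=T+1$.

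For each oriented edge $pq$, the nonconstant affine function $c\mapsto\langle p-c,p-q\rangle$ is therefore nonnegative near $0$. Hence it is positive at $0$. ∎

For $|y|<1$ define
$$g_y(x)=\frac{x_\parallel-y+\sqrt{1-|y|^2}\,x_\perp}{1-\langle y,x\rangle},$$
where $x_\parallel$ and $x_\perp$ are the components of $x$ parallel and perpendicular to $y$, and $g_0=\mathrm{id}$. This projective map preserves $B$ and acts on $\mathbb S^2$ as a Möbius transformation. Its Jacobian determinant is
$$(1-|y|^2)^2(1-\langle y,x\rangle)^{-4}. \tag{3}$$

Until §6 we take $|y|\le1/4$ and consider convex bodies $L$ lying strictly between $\frac12B$ and $2B$. Since $g_y$ preserves polarity in the sphere, $(g_yL)^\circ=g_y(L^\circ)$. Put
$$M(L)=\int_Lx\,dx,\qquad J(L)=\int_L(5xx^T-I)\,dx.$$
Call $L$ *regularly centred* if $M(L)=0$ and $J(L)$ is invertible.

**Lemma 6.** Let $L$ be regularly centred and $\delta>0$. For every convex body $L'$ sufficiently close to $L$ in the Hausdorff metric, there is $|y|\le\delta$ with $M(g_yL')=0$.

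*Proof.* By (3), $M(g_yL)=J(L)y+O(|y|^2)$. So $y\mapsto M(g_yL)$ has nonzero degree about $0$ on a small sphere. The map $y\mapsto M(g_yL')$ is uniformly close to it, and therefore has a zero inside that sphere. ∎

## 3. A balanced spiral

A *cap* is a closed spherical disc of radius in $(0,\pi/2)$. Two points of its boundary are *opposite* if they are the ends of a diameter of the cap.

**Proposition 7.** There are a smooth embedded arc $\gamma\subset\mathbb S^2$ and a cap $D$ such that:

(a) $K=\operatorname{conv}\gamma$ contains $\frac12B$ in its interior;

(b) $\gamma$ avoids $\operatorname{int}D$ and contains two opposite nondegenerate subarcs of $\partial D$;

(c) no other cap whose interior avoids $\gamma$ has two opposite points on $\gamma$.

They can be chosen so that $K$ is regularly centred. They can also be chosen so that $K^\circ$ is regularly centred.

*Proof.* Use longitude $\theta$ and latitude $\varphi$. Let $D$ have centre $-e_1$ and small radius $\rho$. Its upper boundary is the strictly concave graph
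$$\varphi=d(\theta)=\arccos\frac{\cos\rho}{\cos(\theta-\pi)},\qquad|\theta-\pi|<\rho.$$

Call a smooth odd function $h:\mathbb R\to\mathbb R$ *admissible* if it is unbounded, $h'>0$, $h$ is concave on $[0,\infty)$, and $h\ge d$ with equality on a nondegenerate interval. Let $\gamma$ be the curve $\varphi=h(\theta)$, $|\varphi|\le\pi/2$. It is a smooth embedded arc from pole to pole. It is invariant under the half-turn about the $e_1$-axis, and it satisfies (b).

**Step 1: every admissible function gives (c).** Parametrize $\gamma$ by latitude, with $\theta=h^{-1}(\varphi)$. Then $\theta'$ is positive, even and nondecreasing in $|\varphi|$.

Suppose $\gamma(a)$ and $\gamma(b)$, with $a>b$, are opposite points of a cap whose interior avoids $\gamma$. They are not the two poles, since the radius is less than $\pi/2$. At a point other than a pole, the diameter is perpendicular to $\gamma$. No meridian is perpendicular to $\gamma$ there, so neither point is a pole.

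Hence $(a,b)$ is a critical point of
$$\langle\gamma(a),\gamma(b)\rangle=\cos a\cos b\cos\Delta+\sin a\sin b,\qquad\Delta=\theta(a)-\theta(b).$$
Adding and subtracting the two critical point equations gives
$$(\tan b-\tan a)(1+\cos\Delta)=(\theta'(a)+\theta'(b))\sin\Delta,$$
$$(\tan a+\tan b)(1-\cos\Delta)=(\theta'(a)-\theta'(b))\sin\Delta.$$
The first equation gives $\sin\Delta\le0$ and $\cos\Delta\ne1$. If $a+b>0$, the second has a positive left side and a nonpositive right side. The case $a+b<0$ is excluded in the same way.

So $b=-a$, and the cap has centre $\pm e_1$. Since $e_1\in\gamma$, the centre is $-e_1$ and the cap is $D$.

**Step 2: a family of admissible functions.** The tangent line from the origin to the graph of $d$ has slope $(1+o(1))\rho/\pi$ as $\rho\to0$. Define $h_0$ and $h_1$ on $[0,\infty)$ by following this line and then the graph of $d$, and continue as follows.

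* For $h_0$, follow $d$ until its slope is $\rho^2$, and then follow the tangent line.
* For $h_1$, leave $d$ along a tangent line after the slope has changed by only $o(\rho)$. Just before $\theta=2\pi$, reduce the slope to $\rho^2$.

Smooth the junctions. At the junctions with $d$, do this by multiplying $d''$ by a cutoff function, positioned so that the initial line still passes through the origin. Then $h_i-d$ is convex and remains nonnegative.

The odd extensions are admissible and agree with $d$ on a common interval. Thus $h_t=(1-t)h_0+th_1$ is admissible for $0\le t\le1$. We have $h_t'=O(\rho)$ everywhere and $h_t'=O(\rho^2)$ for $|\theta|\ge2\pi$. In particular, (a) holds for small $\rho$.

Moreover, $h_t/\rho$ converges locally uniformly to the odd function $k_t$ with
$$k_t(\theta)=(1-t)\min(\theta/\pi,1)+t\min(\theta/\pi,2)\qquad(\theta\ge0).$$
The limiting gap between turns is the even function $w_t(\theta)=k_t(\theta+\pi)-k_t(\theta-\pi)$. With $x=|\theta|/\pi$,
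$$w_t=\begin{cases}2-(1-t)x,&0\le x\le1,\\2+t-x,&1\le x\le2,\\t(3-x),&2\le x\le3,\\0,&x\ge3.\end{cases}$$

**Step 3: moments.** All estimates below are uniform in $t$. Write the radial function of a body $L$ as $1+\xi_L$.

Each $u\in\mathbb S^2$ lies on a meridian segment between consecutive points of $\gamma$. Let $a$ and $b$ now denote its distances from these points, and put $W=a+b=O(\rho)$. Outside the gaps indexed by $|\theta|\le3\pi$, we have $W=O(\rho^2)$, so $\xi_K$ and $\xi_{K^\circ}$ are $O(\rho^4)$.

Within those gaps the latitude and the slope of $\gamma$ are $O(\rho)$, so $\operatorname{dist}(u,\gamma)=\min(a,b)+O(\rho^2)$. The support function of $K$ is $\cos\operatorname{dist}(u,\gamma)$. Consequently
$$\xi_{K^\circ}(u)=\tfrac12\min(a,b)^2+O(\rho^3),\qquad\xi_K(u)=-\tfrac12ab+O(\rho^3).$$
For the second formula, the chord of the meridian segment gives the lower bound. The supporting plane whose normal is the midpoint of the segment gives the upper bound.

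Across a gap, the two main terms integrate to $W^3/24$ and $-W^3/12$. Take $\kappa=1/24$ for $L=K^\circ$ and $\kappa=-1/12$ for $L=K$. For every continuous $\psi$ we obtain
$$\rho^{-3}\int_{\mathbb S^2}\xi_L\psi\,du\ \longrightarrow\ \kappa\int_{\mathbb R}w_t(\theta)^3\,\psi(-\cos\theta,-\sin\theta,0)\,d\theta. \tag{4}$$
Since $\xi_L=O(\rho^2)$, polar coordinates give
$$M(L)=\int\xi_L\,u\,du+O(\rho^4),\qquad J(L)=\int\xi_L\,(5uu^T-I)\,du+O(\rho^4).$$

By symmetry, $M(L)$ is parallel to $e_1$. Direct integration gives
$$\int_{\mathbb R}w_0^3\cos\theta\,d\theta=\frac{24}{\pi},\qquad\int_{\mathbb R}w_1^3\cos\theta\,d\theta=-\frac{24}{\pi}.$$
So for small $\rho$, and for either choice of $L$, some $t$ gives $M(L)=0$.

Finally, put $\mu=\int w_t^3\,d\theta$ and $\nu=\int w_t^3\cos2\theta\,d\theta$. By (4),
$$\rho^{-3}J(L)\longrightarrow\kappa\operatorname{diag}\left(\tfrac32\mu+\tfrac52\nu,\ \tfrac32\mu-\tfrac52\nu,\ -\mu\right).$$
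We have $\mu\ge8\pi$ because $w_t\ge w_0$. On $[0,\infty)$ the function $w_t^3$ decreases from $8$ to $0$, so integration by parts gives $|\nu|\le8$. Hence $J(L)$ is invertible for all $t$ when $\rho$ is small. ∎

## 4. From the spiral to polyhedra

**Proposition 8.** Let $\gamma,D,K$ satisfy (a)–(c). There is $\delta>0$ with the following property. Every Hausdorff neighbourhood of $K$ contains, for each sufficiently large $n$, a polyhedron $P$ with $n$ vertices and $\lceil n/2\rceil+3$ faces such that $g_yP$ is good for all $|y|\le\delta$.

The proof occupies this section.

### 4.1. Caps and half-spaces

To a cap $X$ with centre $c$ and radius $r$, associate the half-space
$$H_X=\{x:\langle x,c\rangle\le\cos r\}.$$
Its plane has foot $(\cos r)c$. If $P=\bigcap H_X$ lies strictly between $\frac12B$ and $2B$, then $g_yP=\bigcap H_{g_yX}$.

Say that $X$ *drains into* $X'$ if the foot of $X$ lies outside $H_{X'}$, that is, if
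$$\cos r\,\cos\operatorname{dist}(c,c')>\cos r'. \tag{5}$$
We use two observations.

**(Draining)** In a smooth family $X(t)$ whose radius has positive derivative, $X(t)$ drains into $X(t+\tau)$ for small $\tau>0$. Indeed, the two sides of (5) differ by $\tau\,\dot r\sin r+O(\tau^2)$. This is uniform over compact sets of parameters.

**(Tangency)** If two of the caps defining $P$ are externally tangent at a point $x$ that lies in no other cap, then $x$ is a nondegenerate saddle of $P$. Indeed, $x\in P$ lies on exactly two of the planes, and it is a positive combination of their normals. This situation is preserved by every $g_y$.

### 4.2. The chain

Parametrize $\gamma$ by arclength $s\in[s_-,s_+]$, with $\gamma(0)$ interior to one of the arcs in (b). Fix four *marked* nonzero parameters whose points form two opposite pairs on $\partial D$.

For small $\varepsilon>0$, put $r(s)=\varepsilon e^{-|s|}$. Let $\chi:\mathbb S^2\to[0,1]$ be smooth, equal to $1$ near $D$ and to $0$ near the antipode of its centre. Obtain $c(s)$ by moving $\gamma(s)$ directly away from the centre of $D$ through the distance $\chi(\gamma(s))r(s)$. Set
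$$\ell_s(x)=\langle x,c(s)\rangle-\cos r(s),\qquad E(s)=\{x\in\mathbb S^2:\ell_s(x)\ge0\}.$$
The cap $E(s)$ is externally tangent to $D$ at $\gamma(s)$ if $\gamma(s)\in\partial D$. Otherwise it is disjoint from $D$.

Take a partition of $[s_-,-4\varepsilon]\cup[4\varepsilon,s_+]$ of mesh at most $\eta\ll\varepsilon$, containing the four endpoints and the marked parameters. The caps at its $N$ points are the *chain caps*. They form two disjoint chains.

On either side of $0$ we have $c=\gamma+O(\varepsilon)$ in $C^2$. So if $x$ is within $O(\varepsilon)$ of $\gamma(s_0)$, then $\partial_s^2\ell_s(x)$ is close to $-1$ for $s\neq0$ near $s_0$. For the other values of $s$ we have $\ell_s(x)<0$.

By this strict concavity, the chain caps containing a given point are consecutive. Also, the two crossing points of consecutive circles lie in no other chain cap. The union of each chain is therefore a topological disc. Its boundary contains one arc from each terminal circle and two arcs from each other circle.

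Let $x$ lie on one of the latter arcs, on $\partial E(s_i)$. Then $\partial_s\ell_s(x)$ vanishes within $\eta$ of $s_i$, so $\partial_s\ell_{s_i}(x)=O(\eta)$. It follows that these arcs have slope $O(\varepsilon+\eta/\varepsilon)$ relative to $\gamma$.

### 4.3. Joining the two chains

Put $q_\pm=\gamma(\pm4\varepsilon)$ and define two more caps:
$$A_-=\{(\ell_s+\varepsilon\partial_s\ell_s)|_{s=-4\varepsilon}\ge0\},\qquad A_+=\{(\ell_s-\varepsilon\partial_s\ell_s)|_{s=4\varepsilon}\ge0\}.$$
The circle $\partial A_\pm$ meets $\partial E(\pm4\varepsilon)$ at the two points where $\ell_s=\partial_s\ell_s=0$. One of them is $q_\pm$, because $\ell_s(q_\pm)\le0$ for all $s$, with equality at $s=\pm4\varepsilon$.

Take stereographic coordinates at $\gamma(0)$, scaled so that $\varepsilon$ becomes unit length. As $\varepsilon\to0$, the configuration converges smoothly to the one below. The last row specifies a third cap $A_0$, which we choose with its boundary passing exactly through $q_-$ and $q_+$.

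| Object | Limit |
|---|---|
| $D$ | the lower half-plane |
| $q_\pm$ | $(\pm4,0)$ |
| $E(\varepsilon t)$ | centre $(t,1)$, radius $1$ |
| $A_\pm$ | centre $(\pm3,1)$, radius $\sqrt2$ |
| $A_0$ | centre $(0,-1)$, radius $\sqrt{17}$ |

Call the chain caps and $A_-,A_0,A_+$ the *small caps*. Let $Z$ be their union with $\operatorname{int}D$ removed, and put $\Gamma=\partial Z$. We describe $\Gamma$ at the left junction; the right one is symmetric. Write $\sigma=-4\varepsilon$.

The cap $A_-$ covers the arc of $\partial E(\sigma)$ on which $\partial_s\ell_\sigma\ge0$. By concavity, every other nearby boundary point of the left chain has $\ell_\sigma\le0$ and $\partial_s\ell_\sigma<0$. Such a point lies outside $A_-$.

It also lies outside $A_0$. Indeed, $A_0$ meets $\{\partial_s\ell_\sigma\le0\}\setminus\operatorname{int}D$ only at $q_-$. In the limit this region is the upper left quadrant at $(-4,0)$. The assertion persists for small $\varepsilon$ because the three boundaries pass through $q_-$ and are pairwise transverse there.

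Conversely, concavity shows that no earlier chain cap meets $A_-\setminus E(\sigma)$.

So the upper boundaries of the chains are joined by successive arcs of $\partial A_-$, $\partial A_0$ and $\partial A_+$. The four new corners converge to $(\pm4,2)$ and $(\pm32/13,30/13)$, and the three arcs have slopes of absolute value at most $1+o(1)$. The lower boundaries are joined, without corners, by the short arc $I\subset\partial D$ from $q_-$ to $q_+$.

Thus $\Gamma$ is a Jordan curve made of circular arcs, with
$$2(N-2)+4=2N$$
corners. Let $\Omega$ be the closure of $\mathbb S^2\setminus Z$. Its angle at each corner lies in $(0,\pi)$. It contains $D$, and $D\cap\Gamma$ consists of $I$ and finitely many points, including the four marked points.

### 4.4. No other cap has opposite contacts

For small $\varepsilon$, every disc in $g_y\Omega$ has radius less than $\pi/2$, by (a).

**Lemma 9.** There is $\delta\in(0,1/4]$ such that, if $\varepsilon$, $\eta/\varepsilon$ and $|y|$ are at most $\delta$, then no cap in $g_y\Omega$ other than $g_yD$ has two opposite points on $g_y\Gamma$.

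*Proof.* Otherwise take counterexamples $X_j$ with all three parameters tending to $0$. Pass to a subsequence on which the caps and the two points converge.

Suppose the limit has positive radius. Then it is $D$, by (c). The foot $z_j$ of $X_j$ is the midpoint of two points of $g_y\Gamma$. So $z_j$ lies on the boundary of $\operatorname{conv}(g_y\Gamma)$, and the plane of $X_j$ supports this body there.

For large $j$, the ray from $0$ through $z_j$ meets the interior of the planar quadrilateral spanned by the images of the marked points. This quadrilateral lies in the boundary of the same body. At its interior points the only supporting plane is that of $g_yD$. Hence $X_j=g_yD$, a contradiction.

Suppose instead that $X_j$ shrinks to a point of $\gamma$. Its contacts are not corners, and the normals pointing into $g_y\Omega$ at the two contacts become opposite. Use local coordinates along and across $\gamma$.

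Near an interior point of $\gamma$, the set $g_yZ$ is the region between two graphs with uniformly bounded slopes. The cap lies above the upper graph or below the lower one. Its contact normals therefore cannot become opposite.

Near an endpoint of $\gamma$, the boundary consists of two graphs of slope $o(1)$ joined by an arc of the terminal circle. At most one contact is on that arc. So some contact $x$ is on a graph, say the upper one. The opposite contact then lies almost vertically above $x$. This is impossible, since locally $g_yZ$ lies below a graph of slope $o(1)$ through $x$. ∎

Fix this $\delta$. Decrease it if necessary so that the centre of $g_yD$ lies inside the spherical quadrilateral of its marked points for all $|y|\le\delta$. All later choices are made after $\delta$, and are uniform in $|y|\le\delta$.

### 4.5. The small caps drain

**Lemma 10.** If $\varepsilon$ is small, and $\eta$ is small depending on $\varepsilon$, then for all $|y|\le\delta$ the image under $g_y$ of each small cap drains into the image of another small cap or into $g_yD$.

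*Proof.* The radius $r_y(s)$ of $g_yE(s)$ satisfies
$$\tan r_y(s)=\frac{\sqrt{1-|y|^2}\,\sin r(s)}{\cos r(s)-\langle y,c(s)\rangle}.$$
The logarithmic derivative of the numerator is $-\operatorname{sign}s+o(1)$. That of the denominator has absolute value at most $1/3+o(1)$. So $r_y'$ is positive for $s<0$ and negative for $s>0$. By (Draining), each chain cap drains into the next one towards $s=0$.

Next, let $\ell^y_s$ be the function analogous to $\ell_s$ for the cap $g_yE(s)$. The map $g_y$ acts linearly on homogeneous equations of planes, and it takes $\ell_s$ to $a(s)\ell_s^y$ with $a(s)>0$. So $g_yA_-$ is defined by
$$(a+\varepsilon a')\ell_s^y+\varepsilon a\,\partial_s\ell^y_s\ge0,\qquad s=-4\varepsilon.$$
At the foot of $g_yE(-4\varepsilon)$, the left side equals $\varepsilon a\,r_y'\sin r_y>0$. Hence $g_yE(-4\varepsilon)$ drains into $g_yA_-$. Symmetrically, $g_yE(4\varepsilon)$ drains into $g_yA_+$.

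Finally, $g_y$ is conformal, so it changes the limiting configuration only by a similarity. For small caps with centres at distance $d$, condition (5) is to leading order $r^2+d^2<r'^2$. For $A_\pm$ and $A_0$ this reads $2+13<17$. The cap $g_yA_0$ has radius $O(\varepsilon)$, and its centre lies inside $g_yD$ at depth comparable to $\varepsilon$. So it drains into $g_yD$. ∎

### 4.6. Filling the complement

We use the structure theorem for the medial axis [10], transferred to the sphere by stereographic projection:

> Let a closed Jordan domain be bounded by finitely many circular arcs, meeting at interior angles in $(0,\pi]$. Its maximal inscribed discs, together with its corners of angle less than $\pi$, form a finite tree. The corners are leaves. The branches at a disc correspond to the gaps on its boundary circle between consecutive components of its contact set.

Let $\mathcal T$ be this tree for $\Omega$, rooted at $D$.

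Two discs in $\Omega$ touching $\Gamma$ at the same point are nested. So distinct maximal caps have disjoint contact sets, and only $D$ touches $I$. Every other maximal cap touches $\Gamma$ at finitely many points, each an external tangency with a small cap. There are at least two such points, since otherwise the cap could be enlarged.

Thus the leaves of $\mathcal T$ are exactly the $2N$ corners. If $k(X)$ is the number of contact components of $X$, then
$$\sum_{X\text{ branch point}}(k(X)-2)=2N-2. \tag{6}$$

Each edge of $\mathcal T$ is a smooth family of caps tangent to two fixed circles. Suppose the centre moves at unit speed into a gap of central angle $\beta$. It moves along the bisector of that gap, so the radius has derivative $-\cos(\beta/2)$.

We claim that in $g_y\mathcal T$ this derivative is negative whenever we move away from the root, including the one-sided derivatives at branch points.

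At the root, every gap has angle less than $\pi$, by the marked points. Along an edge, the angle of the forward gap is continuous. By Lemma 9 it never equals $\pi$, so it stays below $\pi$. On arrival at a branch point, the backward gap therefore has angle greater than $\pi$, and all the other gaps have angle less than $\pi$. The claim follows by induction along the tree.

Now remove very short pieces of $\mathcal T$ at its leaves. From the remaining compact tree choose a finite set $\mathcal M$ that contains $D$ and all branch points. By the claim and (Draining), we can arrange the following.

1. For each $X\in\mathcal M\setminus\{D\}$, let $X'$ be the next member of $\mathcal M$ towards the root. Then $g_yX$ drains into $g_yX'$ for all $|y|\le\delta$.
2. Every maximal cap is within Hausdorff distance $\varepsilon$ of a member of $\mathcal M$.

Both properties hold for every sufficiently fine choice. So $m=|\mathcal M|$ can be any sufficiently large integer.

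Let $P_0$ be the intersection of the half-spaces of the small caps and of the caps in $\mathcal M$.

**Lemma 11.** $P_0\to K$ as $\varepsilon\to0$, uniformly over these choices.

*Proof.* Consider a subsequential limit $K'$, in the sense of convergence of closed sets. It is convex. It contains $K$, because $P_0\supset\Gamma\setminus I$.

Let $x\in\operatorname{int}B\setminus K$. A plane strictly separating $x$ from $K$ cuts off a cap $X$ disjoint from $\gamma$. For small $\varepsilon$, a fixed slight enlargement of $X$ lies in $\Omega$. By property 2, $X$ then lies in a member of $\mathcal M$. So $P_0$ avoids a fixed neighbourhood of $x$.

Hence $K'\cap\operatorname{int}B\subset K$. If $K'$ had a point outside $B$, convexity and (a) would force $K$ to contain an open subset of $\mathbb S^2$. But $K\cap\mathbb S^2=\gamma$. Thus $K'=K$. For convex sets this implies eventual boundedness and Hausdorff convergence. ∎

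### 4.7. An even number of vertices

By (6), the caps in $\mathcal M$ have $2m+2N-2$ contact components in total. One of these is $I$. Each of the other $2m+2N-3$ is a tangency point lying in exactly two of our caps. By (Tangency), these points give nondegenerate saddles of every $g_yP_0$.

All our planes define faces of $P_0$. For members of $\mathcal M$ this follows from these saddles, and for small caps it follows from their arcs on $\Gamma$. Thus
$$f=m+N+3.$$

The point $q_\pm\in P_0$ lies on exactly four of the planes, namely those of $E(\pm4\varepsilon)$, $D$, $A_\pm$ and $A_0$. The first two planes meet in a line $L_\pm$ tangent to the sphere at $q_\pm$.

Orient $L_\pm$ in the direction in which $I$ leaves $q_\pm$. In this direction it exits both $H_{A_\pm}$ and $H_{A_0}$ transversally. At $q_-$, this follows in the limiting configuration from the positivity of the scalar products of $(1,0)$ with $(1,1)$ and $(4,-1)$. The case of $q_+$ is symmetric.

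Move $q_\pm$ a short distance along $L_\pm$ in this direction, to a point $q'_\pm$. Perturb the plane of $A_\pm$ so that it passes through $q'_\pm$, and the plane of $A_0$ so that it passes through both new points. Call the resulting polyhedron $P_1$. For a sufficiently small perturbation, the following hold for all $|y|\le\delta$.

* All faces, all draining relations and all the saddles already counted persist, by compactness.
* The point $q_\pm$ now lies only in the caps $E(\pm4\varepsilon)$ and $D$. By (Tangency), this gives two more saddles.
* The points $q'_\pm$ are vertices of degree four.

So $g_yP_1$ has at least
$$T=2m+2N-1=2f-7$$
nondegenerate saddles. Euler's formula gives
$$v=2f-4-\sum_p(\deg p-3)\le2f-6=T+1.$$
Every face except that of $g_yD$ has its foot outside $g_yP_1$, by Lemma 10 and property 1.

By Lemma 5, $g_yP_1$ is good and $v=2f-6=2(m+N)$. In particular, all vertices other than $q'_\pm$ have degree three. Together with Lemma 11, this proves Proposition 8 for even $n$.

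### 4.8. An odd number of vertices

We add one vertex and one face, by a variant of a truncation used in [1].

Let $z$ be a marked point. It is the point of tangency of an edge $ab$ of $P_1$ with the sphere. This edge lies between the face of $D$ and the face $F$ of a chain cap. The vertex $b$ has degree three. Let $w$ be its other neighbour in $F$.

Choose $b'$ close to $b$ on the third edge at $b$. Then choose $z'\in(z,b)$ close to $z$. Cut off $b$ by the plane through $z',b',w$. The resulting polyhedron $P_2$ is arbitrarily close to $P_1$, and has one more vertex and one more face. We check that $g_yP_2$ is good for all $|y|\le\delta$.

The new plane is close to that of $F$. So its foot, like the foot of $F$, lies outside the polyhedron after applying $g_y$. Feet that were outside remain outside.

Retained vertices remain local maxima of $|x|$. The edge directions at $b'$ are close to those at $b$, so $g_yb'$ is unstable.

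Finally, $w$ and $b'$ lie strictly on the inner side of the tangent plane at $z$. So $[z,w]$ and $[z,b']$ meet $\operatorname{int}B$, and hence so do $[z',w]$ and $[z',b']$. The third edge at $z'$ contains $z$. Thus $z'$ lies outside $B$, while all its edges meet $B$. This property is preserved by $g_y$, and it implies that $g_yz'$ is unstable.

This completes the proof of Proposition 8. ∎

## 5. Proof of Theorem 1

The lower bound is Lemma 4.

Choose $\gamma$ in Proposition 7 so that $K$ is regularly centred, and take $\delta$ from Proposition 8. Apply Proposition 8 in the neighbourhood of $K$ supplied by Lemma 6. For every sufficiently large $n$, we obtain a good polyhedron $g_yP$ with centroid $0$. It has
$$S=1,\qquad U=v=n,\qquad f=\lceil n/2\rceil+3.$$
Its complexity is $2\lceil n/2\rceil+4$.

For the class $(n,1)$, choose $\gamma$ so that $K^\circ$ is regularly centred. If $P$ is close to $K$, then $P^\circ$ is close to $K^\circ$. Lemma 6 gives $|y|\le\delta$ such that $g_y(P^\circ)=(g_yP)^\circ$ has centroid $0$. By polarity it is nondegenerate, with $U=1$, $S=f=n$ and $v=\lceil n/2\rceil+3$. Its complexity is again $2\lceil n/2\rceil+4$.

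The last assertion of the theorem follows by combining this with [1]. ∎

## 6. Complexity zero in every combinatorial type

By the Koebe–Andreev–Thurston theorem, every combinatorial type has a Koebe realization. It is unique up to projective transformations that preserve the sphere and send no point of the polyhedron to infinity; see [9, Theorem 1]. Each face of a Koebe polyhedron contains the disc in which its plane meets $B$.

### Proof of Theorem 2

We degenerate a Koebe polyhedron towards a thin tetrahedron. The centroid need not reach the origin, but its displacement becomes too small to destroy any equilibrium.

Rotate a Koebe realization so that an edge $E$ is parallel to $e_1$ and touches the sphere at $e_3$. Use homogeneous coordinates
$$[\alpha:\beta:X:Y]=[1-x_3:1+x_3:x_1:x_2].$$
The sphere is $\alpha\beta=X^2+Y^2$, and the corresponding Euclidean point is $(2X,2Y,\beta-\alpha)/(\alpha+\beta)$.

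The ends of $E$ have coordinates $(0,a_\pm,\pm1,0)$ with $a_\pm>0$. The tangent plane at $e_3$ meets the polyhedron only in $E$, so the other vertices can be written $(1,\beta_i,X_i,Y_i)$.

The linear maps that fix $\alpha$ and send
$$X\mapsto X+\sigma\alpha,\qquad Y\mapsto Y+\tau\alpha,\qquad\beta\mapsto\beta+2\sigma X+2\tau Y+(\sigma^2+\tau^2)\alpha$$
preserve the sphere. Using one of them, arrange that $a_+=a_-=a>0$ and $\max Y_i=-\min Y_i=b>0$. The two faces at $E$ then lie in the planes $Y=\pm b\alpha$.

Apply another such map, with $\tau=0$ and $|\sigma|\le a/4$, followed by $(\alpha,\beta)\mapsto(\alpha/\varepsilon,\varepsilon\beta)$. For small $\varepsilon$, all vertex vectors have $\alpha+\beta>0$. So we obtain a Koebe polyhedron $P_{\varepsilon,\sigma}$ of the given type. Its vertices are
$$\left(\frac{\pm2}{\varepsilon(a\pm2\sigma)},0,1\right)\qquad\text{and}\qquad\frac{(2\varepsilon X_i,\ 2\varepsilon Y_i,\ \varepsilon^2\beta_i-1)}{1+\varepsilon^2\beta_i},$$
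where $X_i$ and $\beta_i$ now depend on $\sigma$ and remain bounded.

As $\varepsilon\to0$, its image under $\operatorname{diag}(\varepsilon,\varepsilon^{-1},1)$ converges, uniformly in $\sigma$, to the tetrahedron with vertices
$$\left(\frac{\pm2}{a\pm2\sigma},0,1\right),\qquad(0,\pm2b,-1).$$
The centroid of this tetrahedron is $(-2\sigma/(a^2-4\sigma^2),0,0)$. Centroids commute with linear maps. By the intermediate value theorem, we can therefore choose $\sigma=\sigma(\varepsilon)$ so that the centroid of $P_{\varepsilon,\sigma}$ is
$$c=(0,\ o(\varepsilon),\ o(1)). \tag{7}$$
Below, $\kappa>0$ denotes a constant independent of $\varepsilon$.

*Vertices.* Let $pq$ be an edge with tangency point $z$, and let $u$ be the unit vector from $q$ to $p$. Then
$$\langle p-c,u\rangle=\sqrt{|p|^2-1}-\langle c,u\rangle.$$
The vertex formulas give $\sqrt{|p|^2-1}\ge\kappa\varepsilon$. For the edge $E$ we have $\langle c,u\rangle=0$. For every other edge, $z=-e_3+O(\varepsilon)$ and $u\perp z$. So $u_3=O(\varepsilon)$, and (7) gives $\langle c,u\rangle=o(\varepsilon)$. Every vertex is therefore unstable with respect to $c$.

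*Faces.* The inscribed disc of a face is centred at the projection of $0$. For the two faces at $E$, its radius tends to $1$, while $c\to0$.

For every other face, the boundary circle of the disc is, in stereographic coordinates, a bounded translate of a fixed circle, scaled by $\varepsilon$. So its radius is at least $\kappa\varepsilon$, and its plane has normal $-e_3+O(\varepsilon)$. By (7), the projections of $c$ and $0$ onto this plane differ by $o(\varepsilon)$. Every face is therefore stable with respect to $c$.

It follows that all equilibria are nondegenerate, with $S=f$ and $U=v$. Formula (1) gives $H=e$. ∎

### Proof of Theorem 3

The pyramid
$$Q=\operatorname{conv}\{\pm\sqrt2e_1,\ \pm\sqrt2e_2,\ \sqrt2e_3\}$$
is Koebe. Up to an orthogonal map, every Koebe square pyramid is $g_yQ$, where $|y|<1$ and $\langle y,x\rangle<1$ on $Q$.

Put $V(y)=\operatorname{vol}(g_yQ)$. By (3), the gradient of $z\mapsto\operatorname{vol}(g_zL)$ at $0$ is $4M(L)$. Also, $g_zg_y$ differs from $g_{y'}$ by an orthogonal map, where $y'=g_y^{-1}(z)$. So if $g_yQ$ has centroid $0$, then $y$ is a critical point of $V$.

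For a tetrahedron $\Delta$ with vertices $p_i$, we have
$$\int_\Delta(1-\langle y,x\rangle)^{-4}\,dx=\frac{\operatorname{vol}\Delta}{\prod_i(1-\langle y,p_i\rangle)}.$$
Splitting $Q$ into two tetrahedra and using (3) gives
$$V(y)=\frac{\operatorname{vol}(Q)\,(1-|y|^2)^2}{(1-2y_1^2)(1-2y_2^2)(1-\sqrt2y_3)}.$$

Put $u=\sqrt2y_3<1$. The equation $\partial_3V=0$ reads $1-|y|^2=2u(1-u)$. Hence $0<u<1$ and
$$|y|^2=u^2+(1-u)^2>u^2.$$
For $i=1,2$, the equation $\partial_iV=0$ gives $y_i=0$ or $2y_i^2=|y|^2$. If $k$ of these two coordinates are nonzero, then
$$(2-k)|y|^2=u^2.$$
For $k\le1$ this contradicts $|y|^2>u^2$. For $k=2$ it contradicts $u>0$. So $V$ has no critical point. ∎
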